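\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{thm0}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{def0}{Definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{eg0}{Example}
\newtheorem{aside}[thm]{Aside}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{A Yoneda lemma for bivariant $K$-theory\\ and the uniqueness of Riemann--Roch}
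\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fulton and MacPherson expressed the Riemann--Roch theorem for singular varieties as a transformation from bivariant algebraic $K$-theory to bivariant homology, and asked whether it is unique. This was known for morphisms whose target is smooth or a rational homology manifold. We prove it for all morphisms.

More generally, a Grothendieck transformation from bivariant $K$-theory to an oriented, homotopy invariant theory is determined by its value on the universal line bundle. The transformations of even degree correspond exactly to isomorphisms of formal group laws. These results hold over any noetherian ring and, with pushforward taken along projective morphisms, without any quasi-projectivity hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $f:X\to Y$ be a morphism of quasi-projective complex schemes. Fulton and MacPherson \cite{FM} attach to it the following groups.

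\begin{def0}
The group $K(X\to Y)$ is the Grothendieck group of bounded coherent complexes on $X$ that have finite Tor-dimension over $Y$. The group $H_\Q(X\to Y)$ is $\bigoplus_i\Hom(Rf_!\Q,\Q[i])$, formed in the derived category of sheaves on $Y(\C)$.
\end{def0}

Both carry products, pushforwards and pullbacks. A family of homomorphisms that respects the three operations is called a \emph{Grothendieck transformation}. The main theorem of \cite[Part II]{FM} provides one,
\[ \tau:K\longrightarrow H_\Q, \]
with $\tau(\OO_X)=\td(T_X)\cap[X]$ for smooth $X\to\pt$. It contains the Chern character, the Riemann--Roch theorem of \cite{BFM}, and the Riemann--Roch formulas for local complete intersection morphisms. Whether $\tau$ is unique is one of the open questions of the memoir \cite[Part I, \S10]{FM}.

\paragraph{Singular targets}

The difficulty lies in the singularities of $Y$.

\begin{eg0}[Smooth target]
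If $Y$ is smooth, multiplication by $\td(T_Y)\cap[Y]$ identifies $H_\Q(X\to Y)$ with the Borel--Moore homology of $X$. The question then reduces to the case $Y=\pt$, where uniqueness is classical. This is Yokura's argument \cite{Yok}. Sch\"urmann \cite{Sch} and Brasselet, Sch\"urmann and Yokura \cite{BSY} extended it to rational homology manifolds.
\end{eg0}

\begin{eg0}[Nodal curves]
Let $C$ be a nodal cubic. A map from a smooth connected variety to $C$ is constant or lifts to the normalisation, so it kills $H^1(C)$. Hence $H^2(C\times C;\Q)$ contains a nonzero class that vanishes on every smooth variety. Uniqueness over smooth targets says nothing about errors of this kind.
\end{eg0}

For Stiefel--Whitney classes, Fulton and MacPherson obtained uniqueness by pulling every class back from a morphism with smooth target. As noted in \cite[\S1]{Sch}, this step does not carry over to the other bivariant characteristic classes.

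\paragraph{Evaluation and extension}

Our results parallel Macpherson's treatment of $(\infty,2)$-categories of correspondences \cite{Mac}. There, transfer maps are adjoints, so they carry no information beyond the underlying functor of one variance. A bivariant Yoneda lemma reduces a transformation to its value on a tautological element, and an extension theorem rebuilds the bivariant structure from this small amount of data.

We prove statements of the same shape for Grothendieck transformations. Let $B$ be the bivariant theory of an oriented ring spectrum, topological or motivic (\S\ref{targets}). Write $R=B(\pt\to\pt)$, and let $F$ be the formal group law of $B$. The classes $\gamma(\OO_{\PP^n}(1))$ of a Grothendieck transformation $\gamma:K\to B$ assemble to a power series $\ev(\gamma)\in R[[x]]$.

\begin{thm0}[\ref{yoneda}]
A Grothendieck transformation $\gamma:K\to B$ is determined by $\ev(\gamma)$.
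\end{thm0}

\begin{proof}[Idea of proof]
A class on a closed immersion $X\subset M$ is pulled back to a smooth $M$-scheme in which $X$ appears twice. On one of the two copies, forgetting the support loses no information, so the class is detected by a vector bundle. The class of a smooth morphism is inverse to the class of its diagonal, which is a closed immersion. These two cases generate the rest.
\end{proof}

\begin{thm0}[\ref{extension}]
Evaluation is a bijection from the Grothendieck transformations $K\to B$ with values in even degrees to the power series $\ell=1+\ell_1x+\cdots$ with even coefficients such that
\[ \ell(F(x,y))=\ell(x)\ell(y)\qquad\text{and}\qquad \ell_1\in R^\times. \]
\end{thm0}

The question of Fulton and MacPherson is a special case.

\begin{thm0}[\ref{RRunique}]
The transformation $\tau$ is the only Grothendieck transformation $K\to H_\Q$ that sends the class of $\OO_{\PP^1}$ to $\td(T_{\PP^1})\cap[\PP^1]$. Every Grothendieck transformation $K\to H_\Q$ is obtained from $\tau$ by multiplying the component of degree $2i$ by $\lambda^i$, for a unique $\lambda\in\Q^\times$.
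\end{thm0}

We also find that there are exactly two Grothendieck transformations to bivariant topological $K$-theory (\ref{Ktop}). All of these results hold both for quasi-projective schemes and for arbitrary separated schemes of finite type. The second case rests on a substitute for Jouanolou's trick that is valid for every such scheme (\ref{affinecover}).

\paragraph{Earlier work and scope}

\begin{itemize}
\item On smooth schemes, Riemann--Roch theorems for oriented theories are due to Panin and Smirnov \cite{Pan}. The universal property of $K_0$ there is due to Levine and Morel \cite{LM}, and Riou \cite{Rio} classified operations by a Yoneda argument. Dai \cite{Dai} and Annala \cite{Ann} proved universal properties for the covariant and contravariant theories of singular schemes. These works do not treat the groups $K(X\to Y)$ for general $f$.
\item Bivariant Riemann--Roch transformations have been constructed in \cite{FM}, by Levy \cite{Lev} for complex spaces, and by D\'eglise \cite{Deg1} from morphisms of motivic spectra. We do not assume that a transformation comes from a map of spectra, or that it respects gradings, Hodge structures or boundary maps. Our existence proof does not use the graph construction.
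\item The quadric in \S\ref{doubling} is a relative form of the model for motivic spheres due to Asok, Doran and Fasel \cite{ADF}. The factorisation scheme of \S\ref{affinemaps} is the one used in \cite[Part II]{FM}. From \cite{Mac} we take the form of the statements, but no theorem.
\end{itemize}

Outside the quasi-projective category, our existence theorem gives compatibility with \emph{projective} pushforward only. We make no claim about other proper morphisms. This restriction does not affect uniqueness, since requiring more compatibilities can only remove transformations.

\section{Bivariant theories}

This section fixes notation and lists the standard facts that we use.

\subsection{Conventions}

\begin{para}[Schemes]
Let $k$ be a noetherian ring and $\pt=\operatorname{Spec}k$. Throughout, $\V$ is either the category of separated $k$-schemes of finite type or the subcategory of quasi-projective ones. A morphism $X\to Y$ is \emph{projective} if it factors through a closed immersion into $\PP^n\times Y$. For quasi-projective schemes this is the same as being proper.
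\end{para}

\begin{para}[Operations]
A bivariant theory $A$ on $\V$ assigns an abelian group $A(X\to Y)$ to each morphism. It has products
\[ \bullet:A(X\to Y)\otimes A(Y\to Z)\to A(X\to Z), \]
pushforwards along projective morphisms, and pullbacks along a class of fibre squares called \emph{independent}. We use the axioms of \cite[Part I, \S2]{FM} without comment. They include the projection formula $g'_*(g^*a\bullet b)=a\bullet g_*b$. We write $A^*(X)$ for the ring $A(X\to X)$.

A \emph{Grothendieck transformation} is a family of homomorphisms that preserves the three operations and the units. It need not preserve any grading.
\end{para}

\begin{defn}[Orientations]\label{oriented}
A bivariant theory $A$ is \emph{oriented} if the following hold.
\begin{enumerate}
\item Every fibre square with a flat side is independent.
\item Smooth morphisms $p:M\to Y$ carry classes $o_p\in A(M\to Y)$, compatible with identities, composition and pullback. For each $X\to M$, the map $-\bullet o_p:A(X\to M)\to A(X\to Y)$ is bijective.
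\item For $p$ as above and $a\in A(X\to Y)$, we have $p^*a\bullet o_p=o_{p'}\bullet a$, where $p'$ is the base change of $p$ to $X$.
\item Pushforward identifies $A(X_0\to Y)\oplus A(X_1\to Y)$ with $A(X_0\sqcup X_1\to Y)$.
\end{enumerate}
If $\sigma$ is a section of a smooth morphism $p$, we define $o_\sigma$ by $o_\sigma\bullet o_p=1$.
\end{defn}

\begin{para}[Relatively perfect complexes]
The groups $K(X\to Y)$ of the introduction form a bivariant theory on $\V$; see \cite[Exp.~III, \S\S3--4]{SGA6} and \cite[Part II]{FM}. The product is $\alpha\bullet\beta=\alpha\otimes^LLf^*\beta$, and the independent squares are the Tor-independent ones.

This theory is oriented by the structure sheaves, which we denote by $\OO_p$ and $\OO_\sigma$. The bijection in \ref{oriented}(2) holds because its two sides are Grothendieck groups of the same category. If $X$ is quasi-projective, $K^*(X)$ is the Grothendieck group of vector bundles.
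\end{para}

\subsection{Target theories}\label{targets}

\begin{para}[Coefficients]
Let $\D$ be one of the following formalisms of six operations:
\begin{itemize}
\item the stable motivic homotopy category over $k$-schemes \cite{CD};
\item for $k=\C$, sheaves of spectra on the spaces of complex points \cite{Vol}.
\end{itemize}
We use base change, purity for smooth morphisms, invariance under torsors for vector bundles, and localisation. In particular, restriction to a closed subscheme and to its complement is jointly conservative.

For $G\in\D(X)$ put $H(X,G)=\bigoplus_{i,j}\Hom(1,G(j)[i])$, omitting the twist in the topological case. We call $i$ the \emph{degree}. Fix an oriented, homotopy commutative ring spectrum $E$ over $k$, and set
\[ B(X\xrightarrow{f}Y)=H(X,f^!E_Y). \]
We call $B$ a \emph{target theory}.
\end{para}

\begin{para}[Standard properties]\label{Bfacts}
For the following, see \cite{Deg1,Deg2} and, in the topological case, \cite[Part I]{FM}.
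\begin{enumerate}
\item $B$ is a skew-commutative bivariant theory in which all fibre squares are independent. It is oriented by classes of even degree, written $[p]$ and $[\sigma]$.
\item For smooth $\pi:N\to X$, the Thom isomorphism identifies $B(N\to Y)$ with $H(N,\pi^*f^!E_Y)$. The map $[\pi]\bullet-$ then becomes pullback in cohomology. These identifications are compatible with composition.
\item For $Z\subset X$ closed with complement $U$, there is a long exact sequence
\[ \cdots\to B(Z\to Y)\to B(X\to Y)\to B(U\to Y)\to\cdots. \]
\item Vector bundles have nilpotent Chern classes of even degree, which satisfy the Whitney and projective bundle formulas. If $\sigma$ is the zero section of a line bundle $L$, then $c_1(L)=\sigma^*\sigma_*[\sigma]$. There is a formal group law $F$ over the even part of $R=B^*(\pt)$ with $c_1(L\otimes L')=F(c_1L,c_1L')$.
\end{enumerate}
\end{para}

\section{Smooth covers}

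In $K$, the only base changes that are always available are the flat ones. We construct two kinds of smooth morphism along which no information in $B$ is lost. The first makes a scheme affine, and the second removes a support condition.

\subsection{Affine covers}

\begin{defn}
A morphism $g:\tilde X\to X$ is \emph{acyclic} if the unit $\id\to g'_*g'^*$ is invertible for every base change $g'$ of $g$. A smooth morphism $\pi:N\to X$ is a \emph{split cover} if some acyclic morphism to $X$ factors through $\pi$.

Both classes are stable under base change. Acyclic morphisms are stable under composition, and hence so are split covers.
\end{defn}

\begin{prop}[Affine covers]\label{affinecover}
Every separated $k$-scheme $X$ of finite type has a split cover $N\to X$ with $N$ affine.
\end{prop}

\begin{proof}
Choose an affine open cover $U_1,\dots,U_r$ of $X$ and closed immersions $U_i\to\A^{a_i}$. Since $X$ is separated, the graph $U_i\to X\times\A^{a_i}$ is a closed immersion. Let $\tilde X_i$ be its preimage in $X\times\A^a$, where $a=\sum a_i$, and put $\tilde X=\bigcup_i\tilde X_i$. Each $\tilde X_i$ is affine, so $\tilde X$ is affine by Chevalley's theorem.

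For a nonempty set $I$ of indices, $\tilde X_I=\bigcap_{i\in I}\tilde X_i$ is the product of $U_I=\bigcap_{i\in I}U_i$ with an affine space. Write $g$, $g_I$ and $j_I$ for the maps from $\tilde X$, $\tilde X_I$ and $U_I$ to $X$. For $G\in\D(X)$ we have
\[ g_*g^*G\simeq\lim_I g_{I*}g_I^*G\simeq\lim_I j_{I*}j_I^*G\simeq G. \]
These equivalences come from Mayer--Vietoris for the closed cover, homotopy invariance, and Mayer--Vietoris for the open cover. The same calculation applies after any base change, so $g$ is acyclic.

We now use the following theorem of Alper, Hall, Halpern-Leistner and Rydh \cite[Thm.~1.1]{AHHR}. If $Z$ is an affine closed subscheme of a quasi-separated scheme $W$, there is an \'etale morphism $N\to W$ with $N$ affine and $N\times_WZ\cong Z$. Apply it to $\tilde X\subset X\times\A^a$. The resulting morphism $N\to X$ is smooth, and $g$ factors through it.
\end{proof}

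\begin{aside}
If $X$ is quasi-projective, Jouanolou's torsor \cite{Jou} is an affine split cover. The results in the category of \cite{FM} therefore do not depend on \cite{AHHR}.
\end{aside}

\begin{lemma}[Descent]\label{descent}
Let $\pi:N\to X$ be a split cover, and let $p_1,p_2:N\times_XN\to N$ be the projections.
\begin{enumerate}
\item For any $X\to Y$, the map $[\pi]\bullet-$ identifies $B(X\to Y)$ with the group of $b\in B(N\to Y)$ such that $[p_1]\bullet b=[p_2]\bullet b$.
\item For any $Z\to X$, the map $\pi^*$ identifies $B(Z\to X)$ with the group of $b\in B(Z\times_XN\to N)$ such that $p_1^*b=p_2^*b$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{Bfacts}(2), the first statement concerns pullback in cohomology with coefficients in a fixed object of $\D(X)$. Choose $s:\tilde X\to N$ with $g=\pi s$ acyclic. Since $g^*$ is bijective, $\pi^*$ is injective.

Suppose that $p_1^*b=p_2^*b$, and define $a$ by $g^*a=s^*b$. Pulling back the first equation along $\id\times s$ shows that $b$ and $\pi^*a$ agree on $N\times_X\tilde X$. This scheme is acyclic over $N$, so $b=\pi^*a$.

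For (2), apply (1) to the cover $Z\times_XN\to Z$ and use \ref{oriented}(2) and (3).
\end{proof}

\subsection{Doubling a closed subscheme}\label{doubling}

\begin{para}[The double]
Let $M$ be affine, and let $i:X\to M$ be the closed subscheme defined by $f_1,\dots,f_n$. Put
\[ D=\Big\{\textstyle\sum_jx_jf_j=y(1-y)\Big\}\subset M\times\A^{n+1}. \]
On $D$ we have $(1-2y)^2+4\sum x_jf_j=1$. The partial derivatives of the equation therefore generate the unit ideal, so the projection $\pi:D\to M$ is smooth. Moreover
\[ \pi^{-1}X=X_0\sqcup X_1,\qquad X_\epsilon=X\times\A^n\times\{y=\epsilon\}. \]

Let $A$ be an oriented theory and $a\in A(X\to M)$. Let $(\pi^*a)_0\in A(X_0\to D)$ be the component of $\pi^*a$ on $X_0$, in the sense of \ref{oriented}(4). Pushing it forward to $D$ defines a homomorphism
\[ d:A(X\to M)\longrightarrow A^*(D). \]
Every Grothendieck transformation between oriented theories commutes with $d$. For $A=K$, the class $d(\alpha)$ is that of the direct summand of the perfect complex $\pi^*i_*\alpha$ supported on $X_0$.
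\end{para}

\begin{lemma}[Removing supports]\label{double}
The map $d:B(X\to M)\to B^*(D)$ is injective. Its image is the kernel of restriction to $D^\circ=D\setminus X_0$.
\end{lemma}

\begin{proof}
Let $\pi_0:X_0\to X$ be the projection. By \ref{oriented}(3),
\[ (\pi^*a)_0\bullet[\pi]=[\pi_0]\bullet a. \]
The maps $-\bullet[\pi]$ and $[\pi_0]\bullet-$ are bijective, the latter by homotopy invariance. Hence $a\mapsto(\pi^*a)_0$ is a bijection onto $B(X_0\to D)$.

The morphism $q:D^\circ\to M$ is smooth. Over $X$ it is the projection $X\times\A^n\to X$. Over the open set where $f_j$ is invertible we can solve for $x_j$, so there too it is a trivial $\A^n$-bundle. Let $q_\sharp$ be the left adjoint of $q^*$. The counit $q_\sharp q^*\to\id$ commutes with base change, so it is invertible by localisation and homotopy invariance.

Thus $B^*(M)\to B^*(D^\circ)$ is bijective, and $B^*(D)\to B^*(D^\circ)$ is surjective in every degree. The long exact sequence \ref{Bfacts}(3) therefore gives a short exact sequence
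\[ 0\to B(X_0\to D)\to B^*(D)\to B^*(D^\circ)\to0. \qedhere \]
\end{proof}

\section{The Yoneda lemma}

We show first that a Grothendieck transformation is determined by its contravariant part. This holds for any oriented source theory. For $K$, the contravariant part is in turn determined by one class.

\subsection{Rigidity}

The following lemma plays the role of the triangle identity, which determines the counit of an adjunction from its unit.

\begin{lemma}[The diagonal determines the orientation]\label{diagonal}
Let $A$ be oriented, $\gamma:A\to B$ a Grothendieck transformation, and $p:M\to Y$ a smooth morphism with diagonal $\Delta$. Then
\[ v=\gamma(o_\Delta)\bullet[\pr_2]\in B^*(M) \]
is a unit, and $\gamma(o_p)=v^{-1}\bullet[p]$.
\end{lemma}

\begin{proof}
Write $\gamma(o_p)=u\bullet[p]$ with $u\in B^*(M)$. Pulling back along $p$ gives $\gamma(o_{\pr_2})=\pr_1^*u\bullet[\pr_2]$. We also have $\gamma(o_\Delta)=v\bullet[\Delta]$. Applying $\gamma$ to $o_\Delta\bullet o_{\pr_2}=1$ gives
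\[ 1=v\bullet[\Delta]\bullet\pr_1^*u\bullet[\pr_2]=v\bullet u\bullet[\Delta]\bullet[\pr_2]=vu. \]
In a skew-commutative ring, $uv-vu$ has square zero. So $uv$ is also a unit, and $v$ is invertible with inverse $u$.
\end{proof}

\begin{thm}[Rigidity]\label{rigidity}
Let $A$ be an oriented theory and $B$ a target theory on $\V$. If two Grothendieck transformations $\gamma,\gamma':A\to B$ agree on $A^*(M)$ for every affine $M$, then $\gamma=\gamma'$.
\end{thm}

\begin{proof}
\emph{Closed immersions of affine schemes.} For $\alpha\in A(X\to M)$ we have
\[ d\gamma(\alpha)=\gamma(d\alpha)=\gamma'(d\alpha)=d\gamma'(\alpha), \]
because $D$ is affine. By Lemma \ref{double}, $\gamma(\alpha)=\gamma'(\alpha)$.

\emph{Morphisms of affine schemes.} If $p$ is a smooth morphism of affine schemes, its diagonal is a closed immersion of affine schemes. So $\gamma(o_p)=\gamma'(o_p)$ by Lemma \ref{diagonal}. An arbitrary morphism $X\to Y$ of affine schemes factors as a closed immersion $X\to\A^n\times Y$ followed by the projection $p$. Every element of $A(X\to Y)$ has the form $\alpha'\bullet o_p$, so $\gamma$ and $\gamma'$ agree on it.

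\emph{Arbitrary morphisms.} Let $\alpha\in A(X\to Y)$. By Proposition \ref{affinecover}, choose split covers
\[ \pi:Y'\to Y,\qquad\rho:X'\to X\times_YY' \]
with $Y'$ and $X'$ affine. The base change of $\rho$ along itself is a morphism of affine schemes. By the previous step and Lemma \ref{descent}(2), $\gamma(o_\rho)=\gamma'(o_\rho)$. Since $X'\to Y'$ is also a morphism of affine schemes,
\[ \gamma(o_\rho)\bullet\pi^*\gamma(\alpha)=\gamma(o_\rho\bullet\pi^*\alpha)=\gamma'(o_\rho\bullet\pi^*\alpha)=\gamma(o_\rho)\bullet\pi^*\gamma'(\alpha). \]
By Lemma \ref{diagonal}, $\gamma(o_\rho)$ is a unit times $[\rho]$. Both parts of Lemma \ref{descent} now give $\gamma(\alpha)=\gamma'(\alpha)$.
\end{proof}

\subsection{Evaluation}

\begin{defn}[Characters]
A \emph{character} of $B$ is a series $\ell=1+\ell_1x+\cdots\in R[[x]]$ with $\ell(F(x,y))=\ell(x)\ell(y)$. It is \emph{even} if its coefficients have even degree, and \emph{nondegenerate} if $\ell_1$ is a unit.

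Let $\gamma:K\to B$ be a Grothendieck transformation. The classes
\[ \gamma(\OO(1))\in B^*(\PP^n)=R[x]/(x^{n+1}),\qquad x=c_1(\OO(1)), \]
are compatible as $n$ varies, and define $\ev(\gamma)\in R[[x]]$. Pulling back to a point and along the Segre embeddings shows that $\ev(\gamma)$ is a character.
\end{defn}

\begin{thm}[Yoneda lemma]\label{yoneda}
The map $\gamma\mapsto\ev(\gamma)$ is injective on Grothendieck transformations $K\to B$.
\end{thm}

\begin{proof}
Put $\ell=\ev(\gamma)$, and let $M$ be quasi-projective. If $L$ is a globally generated line bundle on $M$, then $\gamma(L)=\ell(c_1L)$ by naturality. Every line bundle is a ratio of two such bundles, so the formula holds for all $L$.

Pullback to a flag bundle is injective on $B^*$. Hence a vector bundle $V$ with Chern roots $x_j$ satisfies
\begin{equation}\label{tformula}
\gamma(V)=\textstyle\sum_j\ell(x_j).
\end{equation}
So $\ell$ determines $\gamma$ on $K^*(M)$, and Theorem \ref{rigidity} applies.
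\end{proof}

\section{Extension}

We now determine the image of evaluation.

\subsection{Statement}

\begin{thm}[Extension]\label{extension}
Evaluation is a bijection from the Grothendieck transformations $K\to B$ with values in even degrees to the even nondegenerate characters of $B$. If $R$ is concentrated in even degrees, then so is every Grothendieck transformation $K\to B$.

The transformation with character $\ell$ sends $\OO_p$ to $\td(T_p)\bullet[p]$ for each smooth $p$. Here $\td$ is the multiplicative class with series $x/(1-\ell(x)^{-1})$.
\end{thm}

The proof fills the rest of this section. Fix an even character $\ell$. For quasi-projective $M$, the right side of \eqref{tformula} defines a natural ring homomorphism
\[ t:K^*(M)\to B^*(M), \]
by the splitting principle. We enlarge its domain in stages. All classes that arise have even degree, so no signs occur.

\subsection{Closed immersions}

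\begin{para}[Construction]\label{closedconstr}
Let $X\to M$ be a closed immersion of affine schemes, with chosen equations, and let $\alpha\in K(X\to M)$. The class $d\alpha$ vanishes on $D^\circ$, and hence so does $t(d\alpha)$. By Lemma \ref{double} there is a unique $\gamma(\alpha)\in B(X\to M)$ with
\[ d\gamma(\alpha)=t(d\alpha). \]
\end{para}

\begin{prop}\label{closed}
The class $\gamma(\alpha)$ does not depend on the equations, and $\gamma=t$ on identity morphisms. Among closed immersions of affine schemes, $\gamma$ preserves pushforwards, independent pullbacks and products.
\end{prop}

\begin{proof}
\emph{Pushforwards.} Let $h:X\to X'$ be an inclusion of closed subschemes of $M$. Take a list of equations for $X'$ and extend it to a list for $X$. Setting the additional coordinates $x_j$ equal to zero defines a morphism $e:D'\to D$ of doubles over $M$. The preimage of $X_0$ is the part of $X'_0$ lying over $X$. Therefore $e^*d=d'h_*$, both in $K$ and in $B$. It follows that
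\[ d'h_*\gamma(\alpha)=e^*t(d\alpha)=t(d'h_*\alpha)=d'\gamma(h_*\alpha), \]
so $h_*\gamma(\alpha)=\gamma(h_*\alpha)$.

Taking $X=X'$ proves independence of the equations, because any two lists lie in a common one. For $X=M$, the empty list gives $D=M\sqcup M$ and $\gamma=t$.

\emph{Pullbacks.} The double commutes with base change in $M$. The map $d$ commutes with Tor-independent base change in $K$ and with every base change in $B$. The claim follows from the naturality of $t$.

\emph{Products with a vector bundle.} Let $V$ be a vector bundle on a closed subscheme $Y\subset M$, and let $\beta\in K(Y\to M)$. We claim that
\begin{equation}\label{module}
\gamma(V\bullet\beta)=t(V)\bullet\gamma(\beta).
\end{equation}
There is an \'etale morphism $q:N\to M$ of affine schemes, with $N\times_MY=Y$, such that $V$ extends to a vector bundle on $N$ \cite[Tag 07M5]{Stacks}. The map $q^*:B(Y\to M)\to B(Y\to N)$ is injective, since $q^*b\bullet[q]=b$.

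We may therefore assume that $V$ extends to $\tilde V$ on $M$. Then $d(V\bullet\beta)=\pi^*\tilde V\cdot d\beta$ and $d(t(V)\bullet b)=t(\pi^*\tilde V)\cdot db$. So \eqref{module} follows from the multiplicativity of $t$.

\emph{General products.} Let $X\subset Y\subset M$, with $\alpha\in K(X\to Y)$ and $\beta\in K(Y\to M)$. Equations for $X$ in $M$ restrict to equations for $X$ in $Y$. The corresponding double $D_Y$ is $D\times_MY$; let $e:D_Y\to D$ be the inclusion. In both $K$ and $B$ we have
\[ d(a\bullet b)=e_*(d_Ya\bullet\pi^*b). \]
The class $d_Y\alpha$ is a difference of vector bundles on $D_Y$. Using \eqref{module} and the parts already proved, we find
\begin{align*}
d\gamma(\alpha\bullet\beta)&=t\big(e_*(d_Y\alpha\bullet\pi^*\beta)\big)=e_*\gamma(d_Y\alpha\bullet\pi^*\beta)\\
&=e_*\big(t(d_Y\alpha)\bullet\pi^*\gamma(\beta)\big)=d\big(\gamma(\alpha)\bullet\gamma(\beta)\big).
\end{align*}
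Since $d$ is injective, this completes the proof.
\end{proof}

\begin{lemma}[Sections]\label{sections}
Let $\sigma$ be a section of a smooth morphism $p:N\to M$ of affine schemes, and let $x_j$ be the Chern roots of $\sigma^*T_p$. Then
\[ \gamma(\OO_\sigma)\bullet[p]=\prod_j\frac{1-\ell(x_j)^{-1}}{x_j}. \]
\end{lemma}

\begin{proof}
Call the left side $v(\sigma)$. By Proposition \ref{closed}, it commutes with base change in $M$. Deformation to the normal bundle gives a smooth affine scheme over $M\times\A^1$, with a section, whose fibres over $1$ and $0$ are $N$ and $\sigma^*T_p$. By homotopy invariance, we may assume that $\sigma$ is the zero section of a vector bundle $V$. Write $v(V)$ for $v(\sigma)$.

The zero section of $V\oplus V'$ is the composite of the zero section of $V$ with a base change of the zero section of $V'$. So $v(V\oplus V')=v(V)v(V')$, again by Proposition \ref{closed}. An affine split cover of the flag bundle of $V$ is injective on $B^*$, and $V$ splits there. This reduces us to a line bundle $L$.

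Let $J_n\to\PP^n$ be the complement of the incidence divisor in $\PP^n\times(\PP^n)^\vee$. It is an affine scheme and a torsor for a vector bundle, so $B^*(J_n)=R[x]/(x^{n+1})$. Every line bundle on an affine scheme is pulled back from $\OO(1)$ on some $J_n$. Hence $v(L)=w(c_1L)$ for a single power series $w$.

Finally, apply $\sigma^*\sigma_*$ to the equation $\gamma(\OO_\sigma)=v(L)\bullet[\sigma]$. The Koszul resolution of $\sigma_*\OO$ gives $1-t(L^{-1})=v(L)c_1(L)$. Therefore $xw(x)=1-\ell(x)^{-1}$.
\end{proof}

\begin{para}[Nondegeneracy is necessary]\label{necessary}
Suppose that $\ell$ is the character of a Grothendieck transformation. By \eqref{tformula} and Lemma \ref{double}, that transformation agrees with \ref{closedconstr} on closed immersions of affine schemes. For $\A^1\to\pt$, the unit $v$ of Lemma \ref{diagonal} is then $\ell_1$, by Lemma \ref{sections}. So $\ell$ is nondegenerate.
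\end{para}

\subsection{Morphisms of affine schemes}\label{affinemaps}

From now on $\ell$ is nondegenerate, so the class $\td$ of Theorem \ref{extension} is defined and invertible. For any smooth morphism $p$ in $\V$, put
\[ \theta_p=\td(T_p)\bullet[p]. \]
These classes are compatible with composition and pullback. Lemma \ref{sections} says that $\gamma(\OO_\sigma)\bullet\theta_p=1$.

\begin{prop}\label{affine}
Let $X\to Y$ be a morphism of affine schemes, factored as a closed immersion $X\to M$ followed by a smooth morphism $p$, with $M$ affine. The formula
\[ \gamma(\alpha'\bullet\OO_p)=\gamma(\alpha')\bullet\theta_p,\qquad\alpha'\in K(X\to M), \]
defines a map on $K(X\to Y)$ that does not depend on the factorisation. On affine schemes, $\gamma$ preserves products, independent pullbacks, and pushforwards along closed immersions. It sends $\OO_p$ to $\theta_p$ for smooth $p$.
\end{prop}

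\begin{proof}
Any two factorisations are dominated by their fibre product over $Y$. So let $q:N\to M$ be smooth, with $X$ closed in both $N$ and $M$. Let $q':N_X\to X$ be the base change of $q$, and $\sigma$ its given section. For $\alpha'\in K(X\to M)$, the corresponding element of $K(X\to N)$ is $\OO_\sigma\bullet q^*\alpha'$. By Proposition \ref{closed},
\[ \gamma(\OO_\sigma\bullet q^*\alpha')\bullet\theta_q=\gamma(\OO_\sigma)\bullet q^*\gamma(\alpha')\bullet\theta_q=\gamma(\OO_\sigma)\bullet\theta_{q'}\bullet\gamma(\alpha')=\gamma(\alpha'). \]
This proves independence. Taking $M=X$ gives $\gamma(\OO_p)=\theta_p$. Compatibility with pullbacks and closed pushforwards follows from Proposition \ref{closed}, using a pulled back or a common factorisation.

For products, choose closed immersions $X\to\A^m\times Y$ and $Y\to\A^n\times Z$. Let $p$ and $q$ be the projections to $Y$ and $Z$, and let $\tilde p$ be the projection $\A^m\times\A^n\times Z\to\A^n\times Z$. Then
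\[ (\alpha'\bullet\OO_p)\bullet(\beta'\bullet\OO_q)=(\alpha'\bullet\tilde p^*\beta')\bullet\OO_{q\tilde p}. \]
The same identity holds in $B$ with $\theta$ in place of $\OO$. The product $\alpha'\bullet\tilde p^*\beta'$ involves only closed immersions, so Proposition \ref{closed} applies to it.
\end{proof}

\subsection{Arbitrary morphisms}

\begin{para}[Charts]
A \emph{chart} of $X\to Y$ is a pair $c$ of smooth morphisms
\[ \pi:Y'\to Y,\qquad\rho:X'\to X\times_YY', \]
with $X'$ and $Y'$ affine. It acts on $K$ and on $B$ by
\[ c(\alpha)=\OO_\rho\bullet\pi^*\alpha,\qquad c(a)=\theta_\rho\bullet\pi^*a, \]
giving classes on $X'\to Y'$. A chart of $X'\to Y'$ composes with $c$ to give a chart of $X\to Y$, and the actions compose accordingly.

We call $c$ \emph{complete} if $\pi$ and $\rho$ are split covers. Complete charts exist by Proposition \ref{affinecover}, and they act injectively on $B$ by Lemma \ref{descent}. If $X$ and $Y$ are affine, then $c\gamma=\gamma c$ by Proposition \ref{affine}.
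\end{para}

\begin{lemma}\label{glue}
For each $\alpha\in K(X\to Y)$, there is a unique $\gamma(\alpha)\in B(X\to Y)$ such that $c\gamma(\alpha)=\gamma(c\alpha)$ for every chart $c$.
\end{lemma}

\begin{proof}
Uniqueness follows from the existence of a complete chart.

Next, suppose that $c_1a=\gamma(c_1\alpha)$ for one complete chart $c_1$, and let $c_2$ be any chart. The chart $c_{12}$ given by $Y_1'\times_YY_2'$ and $X_1'\times_XX_2'$ can be written as $e_1c_1=e_2c_2$, with $e_2$ complete. Then
\[ e_2c_2a=e_1\gamma(c_1\alpha)=\gamma(c_{12}\alpha)=e_2\gamma(c_2\alpha), \]
so $c_2a=\gamma(c_2\alpha)$. It is therefore enough to solve the equation for one complete chart.

Suppose first that $Y$ is affine. Take $\pi=\id$ and an affine split cover $\rho:X'\to X$. Put $b=\td(T_\rho)^{-1}\bullet\gamma(\OO_\rho\bullet\alpha)$. For the two projections $p_i:X'\times_XX'\to X'$, Proposition \ref{affine} gives
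\[ \gamma(\OO_{\rho p_i}\bullet\alpha)=\td(T_{\rho p_i})\bullet[p_i]\bullet b. \]
Since $\rho p_1=\rho p_2$, we obtain $[p_1]\bullet b=[p_2]\bullet b$. By Lemma \ref{descent}(1), $b=[\rho]\bullet a$ for some $a$, and this $a$ is a solution.

For general $Y$, take an affine split cover $\pi:Y'\to Y$. The class $a'=\gamma(\pi^*\alpha)$ is defined by the preceding case. For each projection $p_i:Y'\times_YY'\to Y'$, the class $p_i^*a'$ satisfies the equations that characterise $\gamma(p_i^*\pi^*\alpha)$. So $p_1^*a'=p_2^*a'$, and $a'$ descends to a solution by Lemma \ref{descent}(2).
\end{proof}

\begin{prop}\label{general}
The maps $\gamma$ of Lemma \ref{glue} preserve products, independent pullbacks, and pushforwards along closed immersions. They send $\OO_p$ to $\theta_p$ for smooth $p$, and agree with $t$ on $K^*(M)$ for quasi-projective $M$.
\end{prop}

\begin{proof}
Each identity can be checked on a complete chart. We choose charts that reduce it to Proposition \ref{affine}. For the last sentence, any complete chart will do.

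For $X\to Y\to Z$, choose a complete chart $Y'\to Z'$ of the second morphism and an affine split cover $X'\to X\times_YY'$. Then $X'\to Y'$ and $X'\to Z'$ are complete charts of $X\to Y$ and $X\to Z$. With these choices, $c(a\bullet b)=c(a)\bullet c(b)$ in both theories, by \ref{oriented}(3).

For an independent base change $Y_1\to Y$, choose a complete chart $X'\to Y'$ and an affine split cover $Y_1'\to Y_1\times_YY'$. Then $X'\times_{Y'}Y_1'\to Y_1'$ is a complete chart of the base change. The schemes $X'$ and $Y_1'$ are Tor-independent over $Y'$, since the covers are flat. The two charts commute with pullback.

For a closed immersion $X\to X_1$ over $Y$, restrict a complete chart of $X_1\to Y$ to $X$. The two charts commute with pushforward, by base change and the projection formula.
\end{proof}

\subsection{Projective pushforward}

As in Lemma \ref{diagonal}, compatibility with the diagonal forces compatibility with the transfer.

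\begin{prop}\label{push}
The maps $\gamma$ commute with pushforward along projective morphisms.
\end{prop}

\begin{proof}
It remains to treat the projections $P\times X\to X$, where $P=\PP^n$. Beilinson's resolution \cite{Bei} gives
\begin{equation}\label{beilinson}
\Delta_*\OO_\Delta=\sum_{i=0}^na_i\boxtimes b_i\in K^*(P\times P),\qquad a_i=\OO(-i),\quad b_i=(-1)^i\Omega^i(i).
\end{equation}

We begin with $p:P\to\pt$. For $c\in K^*(P)$, put
\[ \chi(c)=p_*(c\bullet\OO_p),\qquad\lambda(c)=p_*(t(c)\bullet\theta_p). \]
Let $q:P\times P\to P$ be the first projection. Since $\OO_\Delta\bullet\OO_q=1$, equation \eqref{beilinson} gives
\[ \Delta_*c=\sum_i(a_i\boxtimes b_ic)\bullet\OO_q\in K(P\times P\xrightarrow{q}P). \]
We can apply $q_*$ and then $t$ to this equation, or apply $\gamma$ and then $q_*$. In both cases the left side becomes $t(c)$, because $\gamma$ commutes with $\Delta_*$ and $q\Delta=\id$. Hence
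\[ \sum_it(a_i)\,t\big(\chi(b_ic)\big)=\sum_it(a_i)\,\lambda(b_ic). \]
By nondegeneracy, the classes $t(a_i)=\ell(x)^{-i}$ form a basis of $R[x]/(x^{n+1})$. Comparing coefficients for $i=0$ gives $\lambda(c)=t(\chi(c))$.

Now let $\alpha\in K(P\times X\to Y)$, and write $p_X$ for the projection to $X$. By \eqref{beilinson} and flat base change,
\[ \alpha=\sum_ia_i\bullet\OO_{p_X}\bullet\beta_i,\qquad\beta_i=p_{X*}(b_i\bullet\alpha)\in K(X\to Y). \]
Proposition \ref{general} then gives
\[ p_{X*}\gamma(\alpha)=\sum_i\lambda(a_i)\,\gamma(\beta_i)=\gamma\Big(\sum_i\chi(a_i)\,\beta_i\Big)=\gamma(p_{X*}\alpha).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
By Propositions \ref{general} and \ref{push}, each even nondegenerate character comes from a Grothendieck transformation with even values, which sends $\OO_p$ to $\theta_p$. Conversely, if a Grothendieck transformation has an even character, that character is nondegenerate by \ref{necessary}. By Theorem \ref{yoneda}, the transformation is then the one just constructed. If $R$ is even, every character is even.
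\end{proof}

\section{Examples}

We apply the two theorems to the transformations of \cite{FM}, and then to motivic targets.

\subsection{The transformations of Fulton and MacPherson}

Here $k=\C$, and $\V$ is the category of quasi-projective schemes.

\begin{thm}[Uniqueness of Riemann--Roch]\label{RRunique}
The Grothendieck transformations $K\to H_\Q$ are exactly the $\tau_\lambda$ for $\lambda\in\Q^\times$, where $\tau_\lambda$ is $\tau$ with its component of degree $2i$ multiplied by $\lambda^i$. Among them, only $\tau$ sends $\OO_{\PP^1}$ to $\td(T_{\PP^1})\cap[\PP^1]$, with $\td$ the classical Todd class.
\end{thm}

\begin{proof}
We have $R=\Q$ and $F(x,y)=x+y$, so the nondegenerate characters are the series $e^{\lambda x}$ with $\lambda\neq0$. The transformation $\tau$ restricts to the Chern character on vector bundles, so $\tau_\lambda$ has character $e^{\lambda x}$. By Theorem \ref{extension}, there are no other transformations. Finally, $\tau_\lambda(\OO_{\PP^1})=\lambda^{-1}[\PP^1]+[\pt]$.
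\end{proof}

\begin{cor}[Topological $K$-theory]\label{Ktop}
There are exactly two Grothendieck transformations from $K$ to the bivariant topological $K$-theory of \cite[Part II]{FM}. They are the transformation constructed there and its composite with complex conjugation.
\end{cor}

\begin{proof}
The target is the degree zero part of the theory given by $E=KU$. A nondegenerate character with values in degree zero is an automorphism of the multiplicative formal group over $\Z$. It is therefore $L\mapsto L$ or $L\mapsto L^{-1}$. The two transformations named realise these characters, and Theorem \ref{extension} excludes any others.
\end{proof}

\subsection{Other schemes and other coefficients}

\begin{cor}[Beyond quasi-projective schemes]
For any target theory $B$, a Grothendieck transformation $K\to B$ with even values on quasi-projective $k$-schemes extends uniquely to all separated $k$-schemes of finite type. In particular, $\tau$ does.
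\end{cor}

\begin{proof}
Theorem \ref{extension} classifies the even transformations on both categories by the same set of characters. By Theorem \ref{yoneda}, there is no other extension.
\end{proof}

\begin{cor}[Motivic Riemann--Roch]
Over any noetherian ring $k$, let $B$ be a target theory with additive formal group law, such that $R$ is a $\Q$-algebra. Rational motivic cohomology is an example. There is exactly one Grothendieck transformation $K\to B$ that sends each line bundle $L$ to $e^{c_1(L)}$.
\end{cor}

\begin{proof}
Apply Theorems \ref{yoneda} and \ref{extension} to the character $e^x$. The formula for line bundles on an arbitrary scheme can be checked on an affine split cover.
\end{proof}

\end{document}
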